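\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\trdeg}{trdeg}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\ep{\varepsilon}
\newcommand{\calo}{\mathcal{O}}

\numberwithin{equation}{section}

\begin{document}

\title{Sharp numerical characterization of Cayley polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an $n$-dimensional lattice polytope is a Cayley polytope of length $r+1$
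as soon as its toric variety contains an $r$-dimensional subvariety
whose degree is close enough to its multiplicity at a general point.
We determine the optimal threshold for every $n$ and $r$.
We also find the three smallest Seshadri constants
of polarized toric $n$-folds at a general point.
\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\R^n$ be a lattice polytope of dimension $n$,
and let $(X_P,L_P)$ be its polarized toric variety.
One calls $P$ a Cayley polytope of length $r+1$
if some lattice projection $\R^n\to\R^r$ sends it onto a unimodular $r$-simplex.
Ito \cite{It1} proved that this happens exactly when $X_P$ is covered by $r$-planes,
that is, by subvarieties $Z$ with $(Z,L_P|_Z)\cong(\P^r,\calo(1))$.

In this paper we replace $r$-planes by subvarieties of arbitrary degree,
subject to one numerical inequality,
and we find the weakest such inequality that suffices.
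The statement uses the following notation.

\begin{defn}\label{def_D}
For an $r$-dimensional subvariety $Z$ of a polarized variety $(X,L)$ and a point $p\in Z$, set
\[
\rho_p(Z)=\frac{Z.L^r}{m_p(Z)},
\]
where $m_p(Z)$ is the multiplicity of $Z$ at $p$.
For integers $1\le r\le n$, set
\[
D(n,r)=\max_{q\in\Z,\ q\ge2}\ \min\Bigl\{\,qr,\ \Bigl\lfloor\frac{q}{q-1}(n+1-r)\Bigr\rfloor\Bigr\}.
\]
\end{defn}

An $r$-plane has $\rho_p=1$ at each of its points.
Our main result is the following.

\begin{thm}\label{thm1}
Let $1\le r\le n$ and $D=D(n,r)$.
\begin{itemize}
\item[(1)] A lattice polytope $P\subset\R^n$ of dimension $n$ is a Cayley polytope of length $r+1$
if and only if a general point $p\in X_P$ lies on an $r$-dimensional subvariety $Z$ with
\[
\rho_p(Z)<\frac{D}{D-1}.
\]
\item[(2)] The constant is optimal for every $n$ and $r$:
there is an $n$-dimensional lattice polytope $P$, not a Cayley polytope of length $r+1$,
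such that a general point $p\in X_P$ lies on an $r$-dimensional subvariety $Z$ with $\rho_p(Z)=D/(D-1)$.
\end{itemize}
\end{thm}

We have $D(n,r)=n+1$ if $r$ divides $n+1$, and $D(n,r)=2(n+1-r)$ if $2r\ge n+1$.
In general $D(n,r)$ is not monotone in $r$.
For $n=7$ its values are $8,8,7,8,6,4,2$.

The first result of this kind is due to Casagrande and Di Rocco \cite{CD},
who treated lines on $\Q$-factorial toric varieties.
After \cite{It1}, the planes themselves were described in terms of Cayley structures
by Furukawa and Ito \cite{FI} and by Ilten and Zotine \cite{IZ}.
All these results concern subvarieties of degree one.

For curves, the closest earlier result is that of Ito and Miura \cite{IM},
which improves bounds of Bauer \cite{Ba} and Chan \cite{Ch}.
It says that if an embedded projective variety is cut out near $p$ by equations of degree $d$
and contains no line through $p$, then $\rho_p(C)\ge d/(d-1)$ for all curves $C\ni p$.
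When $L_P$ gives a projectively normal embedding, one can take $d=n+1$ (see \cite[Chapter 13]{St}),
and the case $r=1$ of Theorem \ref{thm1} (1) follows for such $P$.
Theorem \ref{thm1} assumes nothing about $L_P$ or the singularities of $X_P$.
This matters for the answer:
if the lattice points of $P$ affinely generate $\Z^n$,
the optimal constant is simply $(n-r+2)/(n-r+1)$ (Remark \ref{rem_spanning}).

\vspace{2mm}
For $r=1$ we can go past the threshold.
The Seshadri constant $\ep(X_P,L_P;1)$ is the infimum of $\rho_p(C)$
over the curves $C$ through a point $p$ of the open orbit.
By \cite{It1}, it equals $1$ exactly when $P$ has lattice width one,
that is, when $P$ is a Cayley polytope of length $2$.
Let $T_n\subset\R^n$ be the convex hull of the standard basis vectors and $(-1,\ldots,-1)$.

\begin{thm}\label{thm2}
Let $P\subset\R^n$ be a lattice polytope of dimension $n\ge2$.
Then exactly one of the following holds.
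\begin{itemize}
\item[i)] $P$ has lattice width one, and $\ep(X_P,L_P;1)=1$.
\item[ii)] $P$ is $\Z$-affine isomorphic to $T_n$, and $\ep(X_P,L_P;1)=(n+1)/n$.
\item[iii)] $\ep(X_P,L_P;1)\ge n/(n-1)$.
\end{itemize}
Equality holds in {\rm iii)} for $P=T_{n-1}\times[0,2]$.
\end{thm}

For comparison, if $w$ denotes the lattice width,
Ambro and Ito \cite{AI} proved $\ep(X_P,L_P;1)\ge w/n$,
and Ito \cite{It2} proved the sharp bound $3w/4$ for $n=2$.

\vspace{2mm}
The plan of the paper is as follows.
Section 2 collects notation and elementary facts.
In Section 3 we attach divisors on a projective line to a subvariety with small $\rho_p$.
Theorem \ref{thm1} is proved in Section 4.
Section 5 contains the proof of Theorem \ref{thm2}
and a Seshadri-type criterion for Cayley polytopes of any length.

\section{Preliminaries}

\subsection{Notations and conventions}

We work over $\C$.
Subvarieties are closed, reduced and irreducible, and $0\in\N$.
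We always write $N=n+1$.
When a dimension $r$ is given, $c=n-r$ denotes the codimension, so that $N=r+c+1$.

\begin{lem}\label{lem_D}
The number $D=D(n,r)$ is nondecreasing in $n$, and $c+2\le D\le N$.
If $2r\ge N$, then $D=2c+2$.
If $2r\le N$, then $2D>N+c$.
\end{lem}

\begin{proof}
Monotonicity is clear.
Since $N$ is a convex combination of $qr$ and $\frac{q}{q-1}(c+1)$,
the minimum in Definition \ref{def_D} is at most $N$.
It equals $qr$ if $qr\le N$, and $\lfloor\frac{q}{q-1}(c+1)\rfloor$ if $qr\ge N$.
This gives the formula for $2r\ge N$, and the choice $q=c+2$ gives $D\ge c+2$.

If $2r\le N$, write $N=qr+s$ with $q\ge2$ and $0\le s<r$.
The terms for $q$ and $q+1$ are $N-s$ and $\lfloor N-(r-s)/q\rfloor\ge N-(r-s)$.
Hence $2D\ge2N-r=N+c+1$.
\end{proof}

\subsection{Cayley polytopes}

Let $P\subset\R^n$ be a lattice polytope of dimension $n$.
Put $\Lambda=\Z\times\Z^n$,
and let $\Gamma_P$ be the set of points of $\Lambda$ in the cone over $\{1\}\times P$.
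The first coordinate of $\alpha\in\Lambda$ is its \emph{degree} $|\alpha|$.

Fix affinely independent vertices $u_1,\ldots,u_N$ of $P$.
We put $e_i=(1,u_i)$ and $e_I=\sum_{i\in I}e_i$,
and we write $\alpha=\sum\alpha_ie_i$.
In these coordinates $\Z^N\subset\Lambda\subset\Q^N$ and $|\alpha|=\sum\alpha_i$.

A \emph{box element} is a nonzero $\alpha\in\Lambda$ with $0\le\alpha_i<1$ for all $i$.
Box elements lie in $\Gamma_P$ and represent the nonzero classes of $\Lambda/\Z^N$.
If $\alpha$ is a box element with support $I=\{i\mid\alpha_i\ne0\}$,
then so is $\alpha^*:=e_I-\alpha$, and
\begin{equation}\label{eq_star}
|\alpha|+|\alpha^*|=\#I\le N.
\end{equation}

A \emph{Cayley structure of length $\ell$} consists of $\ell$ nonzero homomorphisms $\Lambda\to\Z$
which are nonnegative on $\Gamma_P$ and add up to the degree.
Together they send each lattice point of $P$ to a standard basis vector of $\Z^\ell$,
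and every basis vector occurs.
So such a structure exists exactly when $P$ is a Cayley polytope of length $\ell$.

The homomorphisms of a Cayley structure have the form $\lambda_J(\alpha)=\sum_{i\in J}\alpha_i$,
where $J$ runs through the blocks of a partition of $\{1,\ldots,N\}$.
If $P$ is a simplex, every partition for which all $\lambda_J$ are integral on $\Lambda$ arises in this way.
We denote by $\ell(P)\ge1$ the largest length of a Cayley structure.
All smaller lengths occur, since blocks can be merged.

We say that $\Lambda$ is \emph{generated in degree $a$}
if it is generated by the elements of $\Gamma_P$ of degree at most $a$.
The first part of the next lemma is known (cf.\ \cite{HKN}).

\begin{lem}\label{lem_gen}
$\Lambda$ is generated in degree $\lfloor N/2\rfloor$.
If $\ell(P)\le n$, it is also generated in degree $N-\ell(P)$.
\end{lem}

\begin{proof}
The group $\Lambda$ is generated by the $e_i$ and one element from each pair $\{\alpha,\alpha^*\}$.
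By (\ref{eq_star}) we can choose this element of degree at most $\#I/2$.
Take a Cayley structure of length $\ell(P)$.
Since each $\lambda_J(\alpha)$ is an integer, $I$ meets no block of size one.
Hence $\#I\le\sum_J2(\#J-1)=2(N-\ell(P))$.
\end{proof}

\subsection{Toric varieties}

We have $(X_P,L_P)=(\Proj\C[\Gamma_P],\calo(1))$,
and each $\alpha\in\Gamma_P$ gives a section $x^\alpha$ of $|\alpha|L_P$.
We put $x_i=x^{e_i}$.
The linear system $|L_P|$ defines a finite morphism.
Let $O_P$ be the open orbit and $1\in O_P$ its identity element.
By the torus action, we may take $p=1$ in Theorem \ref{thm1}.
From now on all subvarieties of $X_P$ contain $1$, and we write $\rho=\rho_1$.

\begin{lem}\label{lem_cut}
Let $p$ be a smooth point of a polarized variety $(X,L)$, and let $Z\ni p$ be a subvariety.
Suppose that $s\in H^0(X,kL)$ vanishes to order at least $m\ge1$ at $p$ and that $s|_Z\ne0$.
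Then some component $Z'\ni p$ of $Z\cap(s=0)$ satisfies $\rho_p(Z')\le\frac km\rho_p(Z)$.
\end{lem}

\begin{proof}
The cycle cut out by $s$ on $Z$ has degree $k\deg Z$,
and its multiplicity at $p$ is at least $m\cdot m_p(Z)$ (see \cite[Section 12.4]{Fu}).
\end{proof}

A point has $\rho=1$.
Repeated use of the lemma with $k=m=1$ therefore gives $\rho(Z)\ge1$ for every $Z\subset X_P$.

We call $Z\subset X_P$ \emph{nondegenerate}
if no nontrivial character of $O_P$ is constant on $Z\cap O_P$.

\begin{rem}\label{rem_nondeg}
If $Z$ is degenerate, then $Z\cap O_P$ lies in a proper subtorus,
which corresponds to a lattice projection $\pi:\R^n\to\R^{n'}$ with $n'<n$.
The inclusion of this subtorus extends to a morphism $X_{\pi(P)}\to X_P$
pulling $L_P$ back to $L_{\pi(P)}$.
So the closure of $Z\cap O_P$ in $X_{\pi(P)}$ has the same degree and multiplicity as $Z$.
Moreover $\ell(P)\ge\ell(\pi(P))$.
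\end{rem}

\section{Osculating subvarieties}

\begin{defn}
Let $k\ge1$.
A subvariety $Z\subset X_P$ of positive dimension is \emph{$k$-osculating}
if every section of $kL_P$ of order greater than $k$ at $1$ vanishes on $Z$.
\end{defn}

By Lemma \ref{lem_cut},
\begin{equation}\label{eq_osc}
\rho(Z)<\frac{k+1}{k}\quad\Longrightarrow\quad Z\text{ is $k$-osculating.}
\end{equation}
A $k$-osculating subvariety is $l$-osculating for $1\le l\le k$.
To see this, multiply by a power of a section of $L_P$ which vanishes at $1$ but not on $Z$.

In this section $Z$ is a $k$-osculating subvariety of dimension $r$ and codimension $c$.
Let $K$ be an algebraic closure of the fraction field of $\C[\Gamma_P]/I_Z$.
We regard each $x^\alpha$, $\alpha\in\Lambda$, as an element of $K^\times$.
The field $K$ has transcendence degree $r+1$ over $\C$ and is algebraic over $\C(x_1,\ldots,x_N)$.
If $Z$ is nondegenerate, the elements $x^\alpha\in K^\times$ are pairwise distinct.

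The sections in the next proof are truncated Taylor series.
Ito and Miura \cite{IM} use truncated defining equations in the same way.

\begin{lem}\label{lem_roots}
Let $\alpha\in\Gamma_P$ have degree $a$, where $1\le a\le k+1$.
Then there are $y_1,\ldots,y_a\in K^\times$ such that
\[
\prod_{l=1}^a y_l=x^\alpha,\qquad
\sum_{l=1}^a y_l^j=\sum_{i=1}^N\alpha_ix_i^j\quad\text{for }0\le j\le k.
\]
\end{lem}

\begin{proof}
Put $g_i=x_i/x_1-1$ and $f=x^\alpha/x_1^a$.
Expand
\[
\prod_i(1+g_it)^{\alpha_i}=\sum_{j\ge0}F_jt^j,
\]
so that $F_j$ is a form of degree $j$ in the $g_i$.
The $g_i$ vanish at $1\in X_P$, and $f=\sum_jF_j$ near this point.
For $l\ge a$, it follows that $x_1^l(f-\sum_{j\le l}F_j)$ is a section of $lL_P$
of order greater than $l$ at $1$.
Hence $f=\sum_{j\le l}F_j$ in $K$ whenever $a\le l\le k$.
So the polynomial
\begin{equation}\label{eq_U}
U_\alpha(t)=\sum_{j\le k}F_jt^j+\Bigl(f-\sum_{j\le k}F_j\Bigr)t^{k+1}\in K[t]
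\end{equation}
has degree at most $a$.
(This is trivial for $a=k+1$.)

Write $U_\alpha(t)=\prod_{l=1}^a(1+h_lt)$ with $h_l\in K$.
Since $U_\alpha\equiv\prod(1+g_it)^{\alpha_i}$ modulo $t^{k+1}$,
taking logarithms gives $\sum h_l^j=\sum\alpha_ig_i^j$ for $1\le j\le k$.
We also have $\sum\alpha_i=a$ and $U_\alpha(1)=f$.
Thus the elements $y_l=x_1(1+h_l)$ have the required properties.
\end{proof}

\begin{defn}
A divisor $\mu=\sum\mu_\xi[\xi]$ on $\P^1_K$ with rational coefficients and support in $K^\times$
is \emph{balanced} if
\[
\sum\mu_\xi\xi^j=0\quad\text{for }0\le j\le k,\qquad\text{and}\qquad
\sum\mu_\xi\frac{d\xi}{\xi}=0\quad\text{in }\Omega_{K/\C}.
\]
A nonconstant function $\Phi\in K(z)$ is \emph{balanced}
if $\Phi(0)=1$ and $\Phi-1$ vanishes to order at least $k+1$ at $\infty$.
\end{defn}

With the notation of Lemma \ref{lem_roots}, put
\[
E_\alpha=[y_1]+\cdots+[y_a],\qquad \mu_\alpha=\sum_i\alpha_i[x_i]-E_\alpha.
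\]
Then $\mu_\alpha$ is balanced.

For a nonzero integral divisor $\mu$ supported in $K^\times$,
the function $\prod(z-\xi)^{\mu_\xi}$ is balanced if and only if
$\sum\mu_\xi\xi^j=0$ for $0\le j\le k$ and $\prod\xi^{\mu_\xi}=1$.
This follows by expanding its logarithm at $\infty$.
In particular, the divisor of a balanced function is balanced.
A balanced function has degree at least $k+2$,
and it stays balanced when composed with a M\"obius transformation fixing $1$.

For a finite set $S\subset K$, put
\[
\delta(S)=\#S-\trdeg_\C\C(S).
\]
This number does not decrease when $S$ is enlarged.
Call a point of $K^\times$ \emph{new} if it differs from $x_1,\ldots,x_N$.
Adding the $x_i$ to $S$, we get
\begin{equation}\label{eq_delta}
\delta(S)\le c+\#\{\text{new points of }S\}.
\end{equation}

The next lemma is a toric counterpart of Landsberg's results \cite{La}
on lines which osculate a variety to high order at a general point.

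\begin{lem}\label{lem_one}
If $\mu\ne0$ is a balanced divisor with support $S$, then $\delta(S)\ge k+1$.
In particular, $S$ contains at least $k+1-c$ new points.
\end{lem}

\begin{proof}
Let $\partial$ be a $\C$-derivation of $K$.
Then
\begin{equation}\label{eq_der}
\sum_{\xi\in S}\mu_\xi\frac{\partial\xi}{\xi}\,\xi^j=0\quad\text{for }0\le j\le k.
\end{equation}
For $j=0$ this is part of the definition,
and for $j\ge1$ it follows by differentiating $\sum\mu_\xi\xi^j=0$.
As $\partial$ varies, the vectors $(\mu_\xi\partial\xi/\xi)_{\xi\in S}$
form a $K$-vector space of dimension $\trdeg\C(S)$.
By the Vandermonde determinant, $\#S\ge k+2$,
and the $k+1$ linear conditions (\ref{eq_der}) are independent.
So $\delta(S)\ge k+1$.
The last assertion follows from (\ref{eq_delta}).
\end{proof}

Two balanced divisors are expected to impose $2k+2$ conditions.
We now show what happens when they impose fewer.
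Consider the closed form
\[
\omega_\mu=\sum\mu_\xi\frac{d(z-\xi)}{z-\xi}\in\Omega_{K(z)/\C},
\]
which is nonzero if $\mu\ne0$.

\begin{lem}\label{lem_two}
Let $\mu,\mu'$ be nonzero balanced divisors, and let $S$ be the union of their supports.
If $\delta(S)<2k+2$, then $\omega_\mu$ and $\omega_{\mu'}$ are proportional over $K(z)$.
\end{lem}

\begin{proof}
Put $d=\#S$ and $\Delta=\prod_{\xi\in S}(z-\xi)$.
For a $\C$-derivation $\partial$ of $K$, define $A,B_\partial\in K[z]$ by
\[
\frac{A}{\Delta}=\sum\frac{\mu_\xi}{z-\xi},\qquad
\frac{B_\partial}{\Delta}=\sum\frac{\mu_\xi\,\partial\xi/\xi}{z-\xi}.
\]
Define $A',B'_\partial$ from $\mu'$ in the same way.
Expanding at $\infty$ and using (\ref{eq_der}),
we see that all four polynomials have degree at most $d-k-2$.
If we extend $\partial$ by $\partial z=0$, the case $j=0$ of (\ref{eq_der}) gives
\begin{equation}\label{eq_omega}
\omega_\mu(\partial/\partial z)=A/\Delta,\qquad\omega_\mu(\partial)=-zB_\partial/\Delta,
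\end{equation}
and likewise for $\mu'$.

For $\xi\in S$ we have
\[
\bigl(B_\partial(\xi),B'_\partial(\xi)\bigr)=\frac{\partial\xi}{\xi}\bigl(A(\xi),A'(\xi)\bigr),
\qquad\bigl(A(\xi),A'(\xi)\bigr)\ne(0,0).
\]
Hence the pairs $(B_\partial,B'_\partial)$ form a $K$-vector space $W$ of dimension $\trdeg\C(S)$.
Write $(A,A')=G\cdot(A_0,A_0')$ with $A_0,A_0'$ coprime,
and put $s=\max\{\deg A_0,\deg A_0'\}\le d-k-2$.
The polynomial
\[
C_\partial=A_0B'_\partial-A_0'B_\partial
\]
vanishes on $S$ and has degree at most $s+d-k-2$.

Suppose that $s>k+1$.
The quotients $C_\partial/\Delta$ lie in a space of dimension $s-k-1$.
If $C_\partial=0$, then $(B_\partial,B'_\partial)=H\cdot(A_0,A_0')$
for a polynomial $H$ of degree at most $d-k-2-s$.
Therefore
\[
\dim W\le(s-k-1)+(d-k-1-s)=d-2k-2,
\]
which contradicts $\delta(S)<2k+2$.

So $s\le k+1$.
Then $\deg C_\partial<d$, and $C_\partial=0$ for all $\partial$.
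By (\ref{eq_omega}) this means that $A_0'\omega_\mu=A_0\omega_{\mu'}$.
\end{proof}

Lemma \ref{lem_one} already gives a first criterion.

\begin{prop}\label{prop_a}
Suppose that $\Lambda$ is generated in degree $a\ge1$.
\begin{itemize}
\item[(1)] If $X_P$ contains an $(a+c)$-osculating subvariety of dimension $r=n-c$,
then $\ell(P)\ge r+1$.
\item[(2)] Every subvariety $Y\subset X_P$ with $\dim Y\ge\ell(P)-1$ satisfies
\[
\rho(Y)\ge\frac{a+N-\ell(P)}{a+n-\dim Y}.
\]
\end{itemize}
\end{prop}

\begin{proof}
(1) Take $k=a+c$, and let $\alpha\in\Gamma_P$ with $1\le|\alpha|\le a$.
The support of $\mu_\alpha$ has at most $a<k+1-c$ new points,
so $\mu_\alpha=0$ by Lemma \ref{lem_one}.
Partition $\{1,\ldots,N\}$ according to the value of $x_i$ in $K$.
There are at least $r+1$ blocks, because $\trdeg K=r+1$.
The equality $\sum\alpha_i[x_i]=E_\alpha$ shows that $\lambda_J(\alpha)\in\N$ for each block $J$.
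The elements $\alpha$ under consideration generate $\Lambda$ and include the vertices of $\{1\}\times P$.
Hence the $\lambda_J$ form a Cayley structure.

(2) We use induction on $\dim Y$.
For $\dim Y=\ell(P)-1$ the claim is $\rho(Y)\ge1$.
If $\dim Y\ge\ell(P)$, then by (1), $Y$ is not $k$-osculating for $k=a+n-\dim Y$.
Lemma \ref{lem_cut} gives a subvariety $Y'$ of dimension $\dim Y-1$ with
\[
\rho(Y)\ge\frac{k+1}{k}\,\rho(Y')\ge\frac{k+1}{k}\cdot\frac{a+N-\ell(P)}{k+1}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm1}}

The main step is to show that a large osculating subvariety forces $P$ to be a special kind of simplex.
Step 2 below follows the idea of the Castelnuovo--de Franchis theorem:
proportional closed $1$-forms come from a curve.

\begin{prop}\label{prop_structure}
Let $Z\subset X_P$ be a nondegenerate $k$-osculating subvariety of codimension $c$, with $2k+2>N+c$.
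Assume that $P$ is not a unimodular simplex.
Then $P$ is a simplex, $N\ge k+2$, and there are integers $q\ge2$ and $m_1,\ldots,m_N\le1$ such that
\[
\Lambda=\Z^N+\Z\cdot\frac1q(m_1,\ldots,m_N),\qquad\sum_im_i\ge q(k+1-c).
\]
\end{prop}

\begin{proof}
Let $r=\dim Z\ge1$.
The hypothesis on $k$ is equivalent to
\begin{equation}\label{eq_hyp}
2(N-k-1)\le r,
\end{equation}
and it implies $k\ge c+1$.
Recall that $x_1,\ldots,x_N\in K$ are distinct.

\vspace{1mm}
\noindent\emph{Step 1. Construction of a balanced function.}
Let $\alpha\in\Gamma_P$ with $1\le|\alpha|\le k-c$.
Then $\mu_\alpha=0$ by Lemma \ref{lem_one}, so $\alpha\in\N^N$.
Taking $|\alpha|=1$, we see that $P$ is the simplex with vertices $u_1,\ldots,u_N$.
It is not unimodular, so box elements exist.
We also see that every box element has degree at least $k+1-c$.
By (\ref{eq_star}), it then has degree at most $N-(k+1-c)\le k$.

So $\mu_\beta$ is defined for each box element $\beta$.
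It has a nonintegral coefficient, and in particular it is nonzero.
We write $\omega_\beta$ for $\omega_{\mu_\beta}$.

Fix a box element $\alpha$ of minimal degree, with support $I$.
Every box element $\beta$ satisfies $|\alpha|+|\beta|\le|\beta^*|+|\beta|\le N$.
By (\ref{eq_delta}), the union of the supports of $\mu_\alpha$ and $\mu_\beta$
has $\delta\le c+N<2k+2$.
Hence all the $\omega_\beta$ are proportional to $\omega_\alpha$, by Lemma \ref{lem_two}.

The integral divisor
\[
\mu_\alpha+\mu_{\alpha^*}=\sum_{i\in I}[x_i]-E_\alpha-E_{\alpha^*}
\]
is nonzero.
Otherwise $E_\alpha=\sum_{i\in J}[x_i]$ for some $J\subset I$,
and then $x^\alpha=x^{e_J}$, contrary to nondegeneracy.
By Lemma \ref{lem_roots}, it is therefore the divisor of a balanced function $\Phi$.
The zeros of $\Phi$ are simple and lie among the $x_i$.
So $d:=\deg\Phi$ satisfies
\[
k+2\le d\le N.
\]
Since $d\Phi/\Phi=\omega_\alpha+\omega_{\alpha^*}$,
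we can write $\omega_\beta=\psi_\beta\,d\Phi$ with $\psi_\beta\in K(z)$, for every box element $\beta$.

\vspace{1mm}
\noindent\emph{Step 2. Each $\psi_\beta$ lies in $\C(\Phi)$.}
As $\omega_\beta$ is closed, $d\psi_\beta\wedge d\Phi=0$.
So $\psi_\beta$ is algebraic over $\C(\Phi)$.
Thus $\Phi$ and the $\psi_\beta$ generate the function field of a smooth complex projective curve.
After base change to $K$, this curve receives a nonconstant map from $\P^1_K$, so it is rational.
Write its function field as $\C(\chi)$ with $\chi\in K(z)$, and write $\Phi=f(\chi)$.
We must show that $\deg f=1$.

The values $\chi(0)$ and $\chi(\infty)$ lie in $f^{-1}(1)\subset\P^1(\C)$.
Suppose that they differ.
Changing $\chi$ by a complex M\"obius transformation, we may assume $\chi(0)=0$ and $\chi(\infty)=\infty$.
The fiber $\chi^*[0]$ is contained in $\Phi^*[1]$ and avoids $\infty$,
while $\infty$ has multiplicity at least $k+1$ in $\Phi^*[1]$.
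Hence $\deg\chi\le d-k-1$.

The numerator of $\chi$ has no constant term,
and its denominator can be taken monic of degree less than $\deg\chi$.
So $\chi$ is defined over a field generated over $\C$ by at most $2\deg\chi-1$ elements.
The $d$ zeros of $\Phi$ are algebraic over this field, because $\chi$ maps them into $\P^1(\C)$.
Counting the other $N-d$ of the $x_i$ as well, we get
\[
r+1\le2(d-k-1)-1+(N-d)<2(N-k-1).
\]
This contradicts (\ref{eq_hyp}).
Therefore $\chi(0)=\chi(\infty)$.

The zeros of $f$ are simple, since those of $\Phi$ are.
If $\deg f\ge2$, we may thus normalize $\chi$ so that $f(0)=f(\infty)=0$.
All zeros and poles of $\chi$ are then zeros of $\Phi$.
So $\chi$ is a constant multiple of $\prod(z-x_i)^{n_i}$,
where the integers $n_i$ have sum zero and are not all zero.
Now $\chi(0)=\chi(\infty)$ gives $\prod x_i^{n_i}=1$, contrary to nondegeneracy.
Hence $\deg f=1$.

\vspace{1mm}
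\noindent\emph{Step 3. Residues.}
By Step 2, $\omega_\beta=\Phi^*\eta_\beta$ for a rational $1$-form $\eta_\beta$ on $\P^1_\C$.
Taking residues on $\P^1_K$, we obtain
\begin{equation}\label{eq_res}
\mu_\beta=\sum_{\tau\in\P^1(\C)}\res_\tau(\eta_\beta)\,\Phi^*[\tau].
\end{equation}
Call $\tau\ne0$ \emph{special} if $\res_\tau(\eta_\beta)\notin\Z$ for some $\beta$.
A special point exists, because $\mu_\beta$ is not integral and the residues of $\eta_\beta$ add up to zero.
The point $1=\Phi(\infty)$ is not special, because $\infty$ does not occur in $\mu_\beta$.

The coefficients of $\mu_\beta$ at new points are integers.
So by (\ref{eq_res}), $\Phi$ is ramified at every new point over a special point.
A special fiber therefore contains at most $d/2$ new points.

Suppose that there are two special points, and let $S$ be the union of their fibers.
Compose $\Phi$ with the M\"obius transformation which fixes $1$ and sends these points to $0$ and $\infty$.
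The result is a balanced function whose divisor has support $S$.
Hence $\delta(S)\ge k+1$ by Lemma \ref{lem_one}.
It also follows that $\Phi$ is defined over $\C(S)$, so its zeros are algebraic over $\C(S)$.
Thus the set
\[
S'=S\cup\{x_i\mid\Phi(x_i)\ne0\}
\]
generates a field of transcendence degree $r+1$.
It consists of at most $d$ new points and of $N-d$ of the $x_i$.
This gives $k+1\le\delta(S')\le N-(r+1)=c$, a contradiction.

So there is exactly one special point.
We compose $\Phi$ with a M\"obius transformation fixing $0$ and $1$, and assume that this point is $\infty$.
The new $\Phi$ is balanced and has the same zeros.
Put $\theta_\beta=\res_0(\eta_\beta)$, which is rational by (\ref{eq_res}).
The residue theorem and (\ref{eq_res}) give
\begin{equation}\label{eq_cong}
\sum_i\beta_i[x_i]\equiv\theta_\beta\dv\Phi\quad\text{modulo integral divisors.}
\end{equation}

Let $\frac1q\Z$ be the group generated by $1$ and the $\theta_\beta$.
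Then $q\ge2$.
Put $m_i=\ord_{x_i}\Phi\le1$.
By (\ref{eq_cong}), $\beta\equiv\theta_\beta(m_1,\ldots,m_N)$ modulo $\Z^N$,
which gives the description of $\Lambda$.
By (\ref{eq_cong}) again, each new point of $\dv\Phi$ is a pole of order divisible by $q$.
There are at least $k+1-c$ such points by Lemma \ref{lem_one}.
Since $\dv\Phi$ has degree zero, $\sum m_i\ge q(k+1-c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} (1)]
If $P$ projects onto a unimodular $r$-simplex,
the closure of the corresponding subtorus is an $r$-plane \cite{It1}, and it has $\rho=1$.

Conversely, let $Z$ have dimension $r$ and $\rho(Z)<D/(D-1)$, and suppose that $\ell(P)\le r$.
By induction on $n\ge r$, Remark \ref{rem_nondeg} and the monotonicity of $D$,
we may assume that $Z$ is nondegenerate.

Put $a=N-\ell(P)\ge c+1$.
Lemma \ref{lem_gen} and Proposition \ref{prop_a} (2) give
\[
\frac{D}{D-1}>\rho(Z)\ge\frac{2a}{a+c}.
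\]
If $a\ge c+2$, the right side is at least $(c+2)/(c+1)$, which is impossible since $D\ge c+2$.
Hence $a=c+1$, that is, $\ell(P)=r$.
The inequality now reads $D<2c+2$.
By Lemma \ref{lem_D}, we get $2r<N$, and therefore $2D>N+c$.

By (\ref{eq_osc}), Proposition \ref{prop_structure} applies with $k=D-1$.
Let $q$ and $m_i$ be as in that proposition.
The Cayley structures of $P$ are the partitions of $\{1,\ldots,N\}$
in which every block sum $m_J=\sum_{i\in J}m_i$ is divisible by $q$.

The total sum $\sum m_i$ is divisible by $q$, since degrees are integers.
Among any $q$ integers, some nonempty subfamily has sum divisible by $q$.
Removing such subfamilies one at a time,
we obtain a Cayley structure whose blocks have size at most $q$.
Hence
\begin{equation}\label{eq_first}
qr=q\,\ell(P)\ge N\ge k+2=D+1.
\end{equation}

Next take a Cayley structure of length $r$.
Each block satisfies $\#J-1\ge\frac{q-1}{q}m_J$.
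This is clear if $m_J\le0$, and otherwise it follows from $\#J\ge m_J\ge q$.
Summing over the blocks, we get
\[
c+1=N-r\ge\frac{q-1}{q}\sum_im_i\ge(q-1)(D-c).
\]
Hence
\begin{equation}\label{eq_second}
\frac{q}{q-1}(c+1)=c+1+\frac{c+1}{q-1}\ge D+1.
\end{equation}
Together, (\ref{eq_first}) and (\ref{eq_second}) contradict the definition of $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1} (2)]
By (1), it suffices to find $P$ with $\ell(P)\le r$
and an $r$-dimensional $Z\subset X_P$ with $\rho(Z)\le D/(D-1)$.
Let $q$ attain the maximum in Definition \ref{def_D}.

Assume first that $qr\ge N$.
Write $c+1=(q-1)a+b$ with $0\le b<q-1$.
Then
\[
D=c+1+a=qa+b.
\]
We have $a\ge1$ because $D\ge c+2$.
Since $c+1\le(q-1)r$, we have $a\le r$, with strict inequality if $b>0$.
So $D<N$ if $b>0$.
Put
\[
\gamma=\frac1q(e_1+\cdots+e_D-be_N),\qquad\Lambda=\Z^N+\Z\gamma.
\]
The element $\gamma$ has degree $a$.
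Let $P$ be the simplex with vertices $e_1,\ldots,e_N$,
in the affine lattice of elements of $\Lambda$ of degree one.

Consider a Cayley structure of $P$.
Each $\lambda_J(\gamma)$ is an integer greater than $-1$, and these integers add up to $a$.
A block $J$ contains $q\lambda_J(\gamma)$ elements of $\{1,\ldots,D\}$, and $b$ more if $N\in J$.
So $\#J-1\ge(q-1)\lambda_J(\gamma)$,
and we may add $b$ to the right side when $N\in J$.
Summing gives $N-\ell(P)\ge(q-1)a+b=c+1$, that is, $\ell(P)\le r$.

To construct $Z$, take $\P^{N+a-1}$ with coordinates $x_1,\ldots,x_N,y_1,\ldots,y_a$
and the point $o=[1:\cdots:1]$.
Consider
\[
H(z)=\prod_{i=1}^D(z-x_i)-(z-x_N)^b\prod_{l=1}^a(z-y_l)^q.
\]
The locus $V$ where $\deg H\le1$ is defined by $D-2$ homogeneous equations.
Adding the same constant to all coordinates only translates $z$,
so $V$ is a cone with vertex $o$.
Its dimension is at least $N+a-1-(D-2)=r+1$.
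Choose an irreducible subcone $\Sigma\subset V$ of dimension $r+1$ with vertex $o$.
Then $\rho_o(\Sigma)=1$.

On $V$ we have $H(z)=h_{D-1}\cdot(z-x_1)+h_D$,
where $h_j$ is a form of degree $j$ in the differences $x_i-x_1$ and $y_l-x_1$.
So $H(0)$ agrees on $V$ with a form of degree $D$ which has order at least $D-1$ at $o$.
Lemma \ref{lem_cut} gives an $r$-dimensional subvariety $Y\subset\Sigma$ through $o$ with
\[
H(0)=0\text{ on }Y,\qquad\rho_o(Y)\le\frac{D}{D-1}.
\]
(If $H(0)$ vanishes on all of $\Sigma$, take for $Y$ an $r$-dimensional subcone.)

The $x_i$ have no common zero on $Y$.
Indeed, at such a point some $y_l$ would be a nonzero multiple root
of a polynomial of the form $z^D+\sigma z$, and no such root exists.
So $[x_1:\cdots:x_N]$ defines a finite morphism $Y\to\P^n$.

On the open set $Y^\circ=Y\cap(x_1\cdots x_N\ne0)$,
the equation $H(0)=0$ says that $e_i\mapsto x_i$, $\gamma\mapsto y_1\cdots y_a$
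is a homomorphism $\Lambda\to\C^\times$.
This defines a finite morphism $Y^\circ\to O_P$ sending $o$ to $1$.
Let $Z\subset X_P$ be the closure of its image, and let $\nu$ be the degree of $Y^\circ$ over its image.
The polarizations of $Y$ and $X_P$ are both pulled back from $\P^n$, so $\deg Y=\nu\deg Z$.
The projection formula for multiplicities \cite[Section 4.3]{Fu} gives $m_o(Y)\le\nu\,m_1(Z)$.
Hence $\rho(Z)\le\rho_o(Y)\le D/(D-1)$.

Finally, assume that $qr<N$, so that $D=qr$.
Put $n'=qr-1$.
Then $D(n',r)=qr$, and the maximum is attained by the same $q$.
The first case gives an example $P'$ of dimension $n'$.
Take $P=P'\times[0,2]^{n-n'}$.
An integral affine function with values in $[0,1]$ on $P$ does not depend on the second factor,
so $\ell(P)=\ell(P')\le r$.
The variety $X_P=X_{P'}\times(\P^1)^{n-n'}$ contains the required subvariety.
\end{proof}

\begin{rem}\label{rem_spanning}
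Suppose that the lattice points of $P$ affinely generate $\Z^n$.
Then Proposition \ref{prop_a} applies with $a=1$,
and $\rho(Z)<(c+2)/(c+1)$ already implies that $P$ is a Cayley polytope of length $r+1$.
This constant is optimal in that class for all $n$ and $r$.
Indeed, the construction above works with $q=c+2$, $a=1$, $b=0$ and with $c+2$ in place of $D$,
and $\gamma$ is then a lattice point of $P$.
\end{rem}

\section{Small Seshadri constants}

Theorem \ref{thm1} with $r=1$ shows that $\ep(X_P,L_P;1)\ge(n+1)/n$ unless $P$ has lattice width one.
To reach $n/(n-1)$ we must study $(n-1)$-osculating curves.
These lie just outside the range of Proposition \ref{prop_structure},
and we count zeros on the curve instead.

\begin{prop}\label{prop_curve}
Let $n\ge2$, and let $C\subset X_P$ be a nondegenerate curve with $\rho(C)<n/(n-1)$.
Then $P$ is a simplex, and $\Lambda=\Z^N+\Z\cdot\frac1q(1,\ldots,1)$ for a divisor $q\ge1$ of $N$.
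\end{prop}

\begin{proof}
Choose the vertices $u_1,\ldots,u_N$ so that their simplex has maximal volume.
We use Section 3 with $Z=C$ and $k=n-1$.
Put $m=m_1(C)$, and let $\widetilde C$ be the normalization of $C$.
The maximal ideal of $1$ defines a divisor of degree $m$ on $\widetilde C$.

For $\alpha\in\Gamma_P$ of degree $a$ with $1\le a\le n$, put
\[
R_\alpha(z)=\prod_{l=1}^a(z-y_l)=(z-x_1)^a\,U_\alpha\Bigl(\frac{x_1}{x_1-z}\Bigr),
\]
in the notation of Lemma \ref{lem_roots}.
In particular $R_{e_i}=z-x_i$.
The constant term of $R_\alpha$ is $\pm x^\alpha$.
For $j<a$, Newton's identities show that the coefficient of $z^{a-j}$ is a form of degree $j$ in the $x_i$.
So all coefficients are sections of multiples of $L_P$ on $C$.

\vspace{1mm}
\noindent\emph{Step 1. Relations of degree at most $N$.}
Suppose that two finite families $\mathcal A,\mathcal B$ of such elements have the same sum,
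of degree $d\le N$.
We claim that
\begin{equation}\label{eq_rel}
\prod_{\alpha\in\mathcal A}R_\alpha-\prod_{\beta\in\mathcal B}R_\beta=
\begin{cases}
0&\text{if }d\le n,\\
\sigma z&\text{if }d=N,
\end{cases}
\end{equation}
where $\sigma$ is a section of $nL_P$ on $C$.
We also claim that if $\sigma\ne0$,
it has fewer than $m$ zeros on $\widetilde C$ away from the points over $1$,
counted with multiplicity.

The polynomial $\prod U_\alpha-\prod U_\beta$ has degree at most $d$,
is divisible by $t^n$, and vanishes at $t=1$.
So it is zero if $d\le n$, and it equals $ht^n(1-t)$ for some $h$ if $d=N$.
This proves (\ref{eq_rel}), with $\sigma=\pm x_1^nh$.

By (\ref{eq_U}), the coefficient of $t^n$ in $U_\alpha$ differs from $F_n$ by $f-\sum_{j\le n}F_j$,
which has order at least $n+1$ at $1$.
The function $h$ is the sum of these differences over $\mathcal A$ minus their sum over $\mathcal B$.
So the number of zeros of $\sigma$ away from $1$ is at most
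\[
n\,C.L_P-(n+1)m<\frac{m}{n-1}\le m.
\]

\vspace{1mm}
\noindent\emph{Step 2. $P$ is a simplex.}
Let $\alpha$ be a box element with support $I$.
As in Step 1 of Proposition \ref{prop_structure},
nondegeneracy gives $R_\alpha R_{\alpha^*}\ne\prod_{i\in I}(z-x_i)$.
By (\ref{eq_rel}), $\#I=N$ and
$R_\alpha R_{\alpha^*}=\prod_{i=1}^N(z-x_i)+\sigma z$ with $\sigma\ne0$.
Thus, for every box element $\alpha$,
\begin{equation}\label{eq_full}
\alpha_i\ne0\quad\text{and}\quad R_\alpha(x_i)\ne0\qquad\text{for all }i.
\end{equation}

Suppose that $P$ has a vertex $u$ other than the $u_i$.
Put $\gamma=(1,u)$ and $I=\{i\mid\gamma_i<0\}\ne\emptyset$.
By the maximality of the volume, $-1\le\gamma_i\le1$ for all $i$.
By (\ref{eq_full}), either all $\gamma_i$ are integers or none is.
So $\gamma+e_I$ is either $e_J$ with $J\cap I=\emptyset$, or a box element $\beta$.
In both cases its degree is at most $n$.
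By (\ref{eq_rel}), each $x_i$ with $i\in I$ is then a root of $\prod_{j\in J}(z-x_j)$ or of $R_\beta$.
This is impossible, by the distinctness of the $x_i$ and by (\ref{eq_full}).

\vspace{1mm}
\noindent\emph{Step 3. The lattice.}
If there are no box elements, take $q=1$.
Otherwise let $\alpha$ be one of minimal degree.
We claim that $\alpha+\beta$ is a box element for every box element $\beta\ne\alpha^*$.

If not, then $\alpha+\beta=e_I+\eta$, with $I\ne\emptyset$ and $\eta$ a box element.
This relation has degree at most $|\beta^*|+|\beta|=N$.
By (\ref{eq_full}), the polynomial
\[
R_\alpha R_\beta-R_\eta\prod_{i\in I}(z-x_i)
\]
is nonzero.
By (\ref{eq_rel}) it equals $\sigma z$ with $\sigma\ne0$, and $|\alpha|=|\beta^*|$.
Comparing coefficients of $z$,
we see that $\sigma$ lies in the ideal generated by $x^\alpha,x^\beta,x^\eta$ and $x^{e_I}$.
For $i\in I$ we have $\eta_i\le\alpha_i,\beta_i,1$.
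Hence at each point $p\in\widetilde C$,
\[
\ord_p\sigma\ge\sum_{i\in I}\eta_i\ord_px_i\ge\ord_px^{\alpha-\beta^*}.
\]
The second inequality holds because the $i$-th coordinate of $\alpha-\beta^*$
is $\eta_i$ for $i\in I$ and is negative for $i\notin I$.

The character $x^{\alpha-\beta^*}$ is nonconstant on $C$ and takes the value $1$ at the point $1$.
So it has degree at least $m$ on $\widetilde C$, and none of its zeros lies over $1$.
Thus $\sigma$ has at least $m$ zeros away from $1$.
This contradicts Step 1 and proves the claim.

By the claim, repeatedly adding $\alpha$ to any box element eventually gives $\alpha^*$.
Hence $\alpha$ generates $\Lambda/\Z^N$.
Starting from $\alpha$ itself, we get $q\alpha=(1,\ldots,1)$ for some $q$, and $N=q|\alpha|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
If $P$ has lattice width one, then $X_P$ contains a line through $1$, so $\ep(X_P,L_P;1)=1$.

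The simplex $T_n$ is the one with $\Lambda=\Z^N+\Z\cdot\frac1N(1,\ldots,1)$.
It is the example constructed in the proof of Theorem \ref{thm1} (2) for $r=1$ and $q=N$.
So its Seshadri constant is $(n+1)/n$, by Theorem \ref{thm1}.

Now suppose that $P$ has lattice width greater than one and that $\ep(X_P,L_P;1)<n/(n-1)$.
Choose a curve $C$ with $\rho(C)<n/(n-1)$.
By Remark \ref{rem_nondeg} and Theorem \ref{thm1} in dimensions less than $n$, it is nondegenerate.
So Proposition \ref{prop_curve} applies.
The simplex obtained there has a Cayley structure with $N/q$ blocks of size $q$.
Hence $q=N$, and $P$ is isomorphic to $T_n$.

Finally, $T_{n-1}\times[0,2]$ falls under neither i) nor ii),
and its toric variety contains a curve with $\rho=n/(n-1)$ coming from the first factor.
\end{proof}

The Seshadri constant detects only Cayley polytopes of length $2$.
Greater lengths are detected by the successive minima of Ambro and Ito \cite{AI}.
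For $t\ge0$, let $B_t\subset X_P$ be the common zero locus of all sections of $kL_P$, $k\ge1$,
of order greater than $kt$ at $1$.
The $j$-th minimum $\ep_j$ is the infimum of those $t$
for which $B_t$ has a component through $1$ of codimension less than $j$.
By \cite{AI}, $\ep_1\ge\cdots\ge\ep_n=\ep(X_P,L_P;1)$.

\begin{cor}
Let $P\subset\R^n$ be a lattice polytope of dimension $n$, and let $1\le r\le n$.
Suppose that $\Lambda$ is generated in degree $a$, as is always the case for $a=\lfloor(n+1)/2\rfloor$.
Then the following are equivalent.
\begin{itemize}
\item[i)] $P$ is a Cayley polytope of length $r+1$,
\item[ii)] $\ep_{n-r+1}=1$,
\item[iii)] $\ep_{n-r+1}<1+1/(a+n-r)$.
\end{itemize}
\end{cor}

\begin{proof}
An $r$-plane through $1$ lies in $B_1$, and $\ep_n\ge1$.
So i) implies ii), which implies iii).
Under iii), there is $t<1+1/(a+c)$ such that $B_t$ contains an $r$-dimensional subvariety through $1$.
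This subvariety is $(a+c)$-osculating, and i) follows from Proposition \ref{prop_a} (1).
\end{proof}

\begin{rem}
Since $T_n$ has lattice width two, Theorem \ref{thm2} and \cite{It2} suggest the inequality
$\ep(X_P,L_P;1)\ge\frac{n+1}{2n}\,w$ for every lattice polytope of width $w$.
Theorem \ref{thm2} proves it for $w\le2$.
Our method does not give it for larger widths.
\end{rem}

\end{document}
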